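# How Much Memory Does Adaptive Search Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dictionaries that keep $n$ elements in an array of exactly $n$ cells and have $s$ additional words. With $s=O(1)$ we support finger search in $O(\log d)$ time, where $d$ is the rank distance from the finger, and updates in $O(\log n)$ amortized time. This answers a question of Brodal and Kejlberg-Rasmussen. For $\log n\le s\le\sqrt n$ we show that the unified bound can be met up to a factor $\Theta(\log n/\log s)$, and no better. So the working-set and finger properties each need only $O(1)$ words, while $n^{\Theta(1)}$ words are necessary and sufficient for both together. Finally, a dictionary that is constant-competitive with binary search trees needs $\Omega(n)$ additional bits, which is also enough to run a splay tree on a fixed set. The lower bounds hold for randomized dictionaries and amortized time.

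## 1 Introduction

We ask how much memory a dictionary needs, beyond its elements, to exploit locality in its searches. A set $P$ of $n$ distinct elements is stored in an array of $n$ cells. Elements can only be moved, copied and compared. The machine is a RAM with $\Theta(\log n)$-bit words, Boolean operations and arithmetic, including multiplication and division. An operation is told $n$ and may use $O(1)$ temporary words. Between operations, $s$ *additional words* are kept.

The case $s=0$ is the strictly implicit model. Even there, a pair of elements can hold a bit, by being stored in increasing or decreasing order [15]. The operations are:

- **Search**$(x)$ returns the addresses of the largest element $\le x$ and the smallest element $\ge x$.
- **Insert**$(x)$ and **Delete**$(x)$ update $P$. The array grows or shrinks by one cell at its right end.

Let $x_1,x_2,\dots$ be the keys searched for. Let $d(x,y)$ be the number of current elements in the closed interval between $x$ and $y$, and let $\rho(r,t)$ be the number of distinct keys among $x_{r+1},\dots,x_{t-1}$. The *finger bound* for search $t$ is $\log(d(x_{t-1},x_t)+2)$. The *working-set bound* is $\log(\rho(r,t)+2)$, where $r$ is the previous search for $x_t$. Iacono's *unified bound* [14] implies both:
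$$\mathrm{UB}=\sum_t\log U_t,\qquad U_t=2+\min\Bigl\{|P|,\ \min_{r<t}\bigl(\rho(r,t)+d(x_r,x_t)\bigr)\Bigr\}.$$
A stronger benchmark is $\mathrm{OPT}$, the cost of the best offline binary search tree. Splay trees are conjectured to match it up to a constant factor [16].

Franceschini and Grossi [12] obtained logarithmic time for all operations with no additional words. The working-set bound was reached with $O(\log\log n)$ words in expectation [4], then with none [6], and then also for predecessor queries [5].

Finger search behaves differently. With $s=0$, Brodal, Nielsen and Truelsen [7] showed that $O(\log d)$ search time forces $n^{\Omega(1)}$ time for moving the finger. Brodal and Kejlberg-Rasmussen [5] asked whether a dynamic dictionary can have $O(\log d)$ finger search if it gets $O(\log n)$ bits for the finger. The structures with the unified bound [14, 2, 8] use $\Theta(n)$ words.

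| Ref. | Search | Insert/Delete | Additional words |
|---|---|---|---|
| [12] | $O(\log n)$ | $O(\log n)$ | none |
| [5, 6] | working set | $O(\log n)$ | none |
| [7] | finger, moved in $O(n^\varepsilon)$ time | $O(\log n)$ | none |
| [2] | unified | unified | $O(n)$ |
| Theorem 1 | finger | $O(\log n)$ amortized | $O(1)$ |
| Theorem 2 | unified, amortized | $O(\log n)$ amortized | $O(n^\varepsilon)$ |
| Theorem 3 | unified | none | $n^{\Omega(1)}$ needed |
| Theorem 3 | $O(\mathrm{OPT})$ | none | $\Omega(n/\log n)$ needed |

**Theorem 1.** *There is a deterministic dictionary with $O(\log n)$ additional bits that supports updates in $O(\log n)$ amortized time. A finger can be placed on any element $f$ in $O(\log n)$ time, after which Search$(x)$ takes $O(\log(d(f,x)+2))$ time, both in the worst case. If instead the finger follows the searches, search $t$ takes $O(\log(d(x_{t-1},x_t)+2))$ amortized time.*

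**Theorem 2.** *For $2\le s\le n$ there is a deterministic dictionary with $O(s)$ additional words and the following guarantee. Starting from the empty set, any sequence of searches and $u$ updates during which $|P|\le n$ takes total time*
$$O\Bigl(\frac{\log n}{\log s}\,(\mathrm{UB}+u\log n)\Bigr).$$

**Theorem 3.** *Let $s\ge1$, let $K=s\cdot(\text{word size}+1)$, and suppose that $\lambda=\log(n/K)$ exceeds a suitable constant. For arbitrarily large $m$ there is a distribution on sequences of $m$ successful searches such that*

1. *every sequence has $\mathrm{UB}=O(m\log K)$ and $\mathrm{OPT}=O(m\log\lambda)$;*
2. *every always-correct, possibly randomized, dictionary with $s$ additional words takes expected time $\Omega(m\lambda)$.*

*The bound $O(m\log K)$ holds even if each search is charged the smaller of its working-set and finger bounds.*

Hence the factor in Theorem 2 is optimal for $\log n\le s\le\sqrt n$. Also, with $n^{1-\varepsilon}$ words the competitive ratio against search trees is $\Omega(\log n/\log\log n)$, almost as bad as binary search in a sorted array. A constant ratio needs $\Omega(n)$ bits. Section 5.2 gives upper bounds that complement these statements.

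For Theorems 1 and 2, elements that are close in rank must be close in memory at every scale, since decoding a long address takes too much time. Such layouts are normally maintained by leaving cells empty, and we have no empty cells. We fill the spare cells with isolated elements, which are so sparse that a search can afford their long addresses. There are too few of them to give each key range its own spare cells, so many unrelated ranges share one block of memory.

Several ingredients are borrowed. Doubly exponential levels appear in [1, 14, 5], and chunks of elements that encode pointers in [15, 12]. The caching of key ranges at each scale in Theorem 2 follows Derryberry [10] and Cao, Qi and Wang [8]. The lower bound starts from the observation in [7] that few comparisons can lead to only few addresses.

## 2 Data structure

We use the dictionary of [12] as a black box. It keeps $m$ items in $m$ consecutive cells and grows and shrinks at its right end. Insertion, deletion, predecessor and successor take $O(\log m)$ worst-case time. Queries return addresses and do not change the array.

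### 2.1 Notation

Let $w_0$ be a sufficiently large constant power of two, and put
$$w_{j+1}=w_j^{128},\qquad L_j=\log w_j,\qquad b_j=w_j^3,\qquad q_j=\gamma L_{j+1}.$$
The even constant $\gamma$ is large enough for the records in I.4 below. We choose $w_0$ so that $q_j+2\le w_j/10$ for all $j$. Summing separately over $w_j\le d$ and $w_j>d$ gives
$$\sum_j L_{j+1}\min(1,d/w_j)=O(\log(d+2)).\tag{1}$$

**Segments.** A *segment* is a set of consecutive elements of $P$. The whole of $P$ is the segment of level $h$. A segment of level $j+1$ is divided, in sorted order, as
$$S_1,D_1,S_2,\dots,D_{r-1},S_r.$$
The $S_i$ are its *children*, which are segments of level $j$. Each $D_i$ is a *separator* of level $j$ and has $q_j+1$ elements. Its first $q_j$ elements are its *header*, and the last is its *filler*. Segments of level 0 are *leaves*.

Between two consecutive segments of level $j$ lies exactly one separator, of level at least $j$. The separators on the two sides of a segment are its *borders*. Its *span* is the closed interval from the minimum of the left border to the maximum of the right border. A missing border counts as $\pm\infty$.

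A header occupies consecutive cells and is sorted, except that its pairs encode bits. Its $i$th smallest element can therefore be read in constant time.

**Stores.** A *store* of level $j$ is a range of cells holding exactly the elements of some segments of level $j$. These segments need not be adjacent in $P$. The whole array is the store of level $h$. A store of level 0 is sorted, except that its first pairs encode its size.

A nonempty store of level $j+1$ has four parts, from left to right:

- The *index* is a black-box dictionary. Its items are the headers of the level-$j$ separators of the store's segments, compared by their minima.
- The *gap* holds fillers.
- The *slots* $a,a+1,\dots,z$ follow, where slot $i$ consists of the offsets $[ib_j,(i+1)b_j)$. Each slot begins with a nonempty store of level $j$. Its remaining cells are called *free* and hold fillers. Every child of the store's segments lies in one slot.
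- The *tail* holds the remaining fillers.

The fillers here are those of the separators in the index, and they may be in any order. For $j<h$, every store of level $j$ starts at an array address divisible by $b_j$.

### 2.2 Invariants

- **I.1** For $j<h$, a segment of level $j$ has between $w_j$ and $8w_j$ elements. Moreover $w_h\le n\le w_h^{256}$, so $L_h=\Theta(\log n)$.

For a nonempty store of level $j+1$ we write $w,b,q$ for $w_j,b_j,q_j$, and require:

- **I.2** The gap has between $q$ and $3b$ cells.
- **I.3** Every slot has a free cell, and every slot except $z$ has at most $30w$.
- **I.4** Each header encodes a *record*. It gives the offset of the filler, the slots and sizes of the two adjacent children, and whether the separator is first or last in its segment. The header at offset 0 also encodes $a$, $z$ and the sizes of the store and the index.

All addresses in records are relative to the store, so $O(L_{j+1})$ bits suffice. A set of constant size is simply kept sorted.

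- **O.1** The tail has at least $2b$ cells.

To see this, let $N\ge w^{128}-1$ be the total size of the store's segments. A child and a separator together have at most $10w$ elements, so there are at least $N/(20w)$ fillers. Even with $40w$ free cells per slot, there are at most $2N/b$ slots besides $z$. The gap and slot $z$ take at most $5b$ fillers. The tail therefore has at least
$$\frac N{20w}-\frac{80N}{w^2}-5b\ \ge\ 2b$$
cells. The slack in this count covers the temporary violations of I.1–I.3 during updates.

**Lemma 1.** *Suppose we know the store of a segment $S$ of level $j+1$ and the address of an element in each border. Given $x$ in the span of $S$, we can find in $O(L_{j+1})$ time a child whose span contains $x$, together with its slot and its borders of level $j$.*

*Proof.* Find in the index the last header with minimum $\le x$ and the first with minimum $>x$. Discard either one if it is not between the borders of $S$. Headers of other segments lie outside the span of $S$, so at least one of the two remains. If the former remains, take the child to its right. Otherwise take the child to the left of the latter. The records give the rest. ∎

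Repeating this step, we *descend* from a segment of level $j$ to a leaf in $O(L_j)$ time. The answer to Search$(x)$ then lies in the leaf or its borders.

### 2.3 Operations

**Paths.** A *path* is a chain $P_0\subset\dots\subset P_h$ with one segment per level. For each $j<h$ we record the slot of $P_j$, two flags telling which of its borders have level $j$, and the header and filler offsets of those borders.

We pack this into $O(1)$ words. In each word, level $j$ owns the bit positions $[3L_j,3L_{j+1})$, and level $h-1$ also owns all higher positions. Flags sit at position $3L_j$. The word of slot numbers is then the address of the leaf's store, and clearing low bits gives the addresses of the other stores.

The left border of $P_j$ is recorded at the lowest level $i\ge j$ whose left flag is set. If $F$ is the flag word with the bits below $3L_j$ cleared, then $F\wedge(-F)=b_i$, and division by $b_i$ extracts the fields of level $i$. The right border is symmetric. So for any $j$ we can test in constant time whether $x$ is in the span of $P_j$, and we can start a descent there.

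**Companions.** A *companion* of the path is a choice of segments $Q_j$, one per level, such that the parent of $Q_j$ is $P_{j+1}$ or $Q_{j+1}$. We store it like a path, with an extra flag at each level $j$ where the parent is $P_{j+1}$.

Let $i\ge j$ be the lowest level with this flag. The fields of $Q$ up to level $i$ and those of the path above level $i$ together describe all ancestors of $Q_j$. Thus span tests and descents are available for $Q_j$ as well.

**Search from a fixed finger.** To place the finger on $f$, descend from the root to obtain a path whose spans contain $f$. Then compute two companions, formed by the left and by the right neighbours of the $P_j$ on their levels. Where a neighbour is missing, use $P_j$ itself. The right neighbour of $P_j$ is its next sibling or the first child of the right neighbour of $P_{j+1}$. So Lemma 1 gives both companions, top-down, in $O(\log n)$ time.

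Search$(x)$ tests the three spans on levels $0,1,\dots$ and descends from the first that contains $x$. It finishes in the leaf and its borders. Inside a header it interleaves exponential searches from both ends, and from $f$ if $f$ lies in that header. This last step costs $O(\log(d(f,x)+2))$. After an update we place the finger again.

**Search with a moving finger.** We keep the path of the last search, the address of its answer, and one companion $Q$. The first search after an update descends from the root and sets $Q_j=P_j$ for all $j$.

Any other search tests $P_0,Q_0,P_1,Q_1,\dots$, descends from the first span containing $x$, and finishes as above. Let $P'_0,\dots,P'_h$ be the resulting path. If it differs from the old one, let $k$ be the highest level where it does. We set $Q_i:=P_i$ for $i\le k$, flag level $k$, unflag the lower levels, and adopt the new path.

If the descent began at $Q_j$, then $k$ is the lowest flagged level $\ge j$. If it began at $P_j$, then $k<j$ is found during the descent. The change takes $O(1)$ word operations. On every level, $P_j$ and $Q_j$ are now the last two distinct segments used, or coincide if only one has been used.

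**Search for the unified bound.** We cover the key line by closed intervals with disjoint interiors, the *tiles* of level $j$:

- Each segment of level $j$ gives a tile, from the maximum of its left border to the minimum of its right border.
- Each separator of level at least $j$ is cut into tiles at its first element, at every $w_j$th element after that, and at its last element.

A tile is described in $O(1)$ words, by the locations of its endpoints and of its store or header. Tiles have two properties.

- **T.1** From a tile of level $j+1$ containing $x$ we obtain one of level $j$ in $O(L_{j+1})$ time, by Lemma 1 and binary search in a separator. A tile of level 0 gives the answer in constant time.
- **T.2** An interval containing $r$ elements meets $O(1+r/w_j)$ tiles of level $j$. This follows from I.1, since each separator has at most one short tile.

Let $J<h$ be the largest level with $w_J\le s$. If there is none, we always descend from the root. For each $j\le J$, a *cache* of level-$j$ tiles is kept as a balanced search tree in the additional words. It is emptied after every $\kappa w_j$ insertions, for a large constant $\kappa$. The caches take $O(s)$ words in total.

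Search$(x)$ tries caches $0,\dots,J$ in order. It descends from the first tile containing $x$, or from the root if there is none. It then inserts the tiles it found into the caches that failed.

**Insert$(x)$.** Descend to a leaf. If $x$ lies inside the range of a separator, the descent ends in the leaf following it. In that case put $x$ in the separator, preserving its record, and continue with the displaced maximum in place of $x$.

The new element starts in the cell after the array. For $j=h-1,\dots,0$, exchange it with the filler following the level-$j$ store on the path. That filler joins the tail of the enclosing store. Finally, sort the element into the store of level 0.

**Delete$(x)$.** Descend to a leaf and move $x$ to the last cell of its store. If $x$ is in a separator, move the minimum of the following leaf there instead, exchange it with $x$, and sort the separator again, preserving its record. For $j=0,\dots,h-1$, exchange the outgoing element with the last filler in the tail of the level-$(j+1)$ store.

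Both updates adjust the recorded sizes. Whenever a filler moves, here or later, we correct its record, which a predecessor query in the index finds. So far an update takes $O(\sum_jL_{j+1})=O(\log n)$ time. It ends by calling Repair on the segments of its path, from level 0 upwards.

## 3 Memory management

Consider a store occupying the offsets $[0,N)$. It supports two operations on a whole segment of $m$ elements.

- **Add** takes a new segment from the cells $[N,N+m)$ and extends the store over them.
- **Remove** shrinks the store to $[0,N-m)$ and leaves the segment in $[N-m,N)$. The caller names the segment by its size, an adjacent header, and the side of that header on which it lies.

On level 0 both take constant time. Now consider a store of level $j+1$. We call the working cells immediately after it the *tray*.

**Moving children.** To *put* a child from the front of the tray into a slot, exchange its elements with the first free cells of the slot and call Add on the store there. The vacated tray cells now hold fillers and join the tail.

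To *take* a child, call Remove on its store and exchange the released elements with the last fillers of the tail. They become the front of the tray, and the adjacent records mark the child as absent. If slot $z$ becomes empty, decrease $z$.

**Attach$(S)$.** If no slot is in use, or slot $z$ has at most $20w$ free cells, increase $z$. Put $S$ into slot $z$.

**Detach$(S)$.** Take $S$ from its slot $i$. While $i<z$ and slot $i$ has more than $20w$ free cells, take a child from slot $z$ and put it into slot $i$.

To find such a child, look up any element of the store in slot $z$ in the index. One of the two surrounding headers has a record naming slot $z$. The loop starts with at most $38w+2$ free cells in slot $i$, so it moves at most $27w$ elements. Every put leaves at least $11w$ free cells.

**Moving separators.** To insert a separator from the front of the tray, exchange its header with the first $q$ cells of the gap and insert it in the index. Its filler joins the tail. Deletion reverses these steps. In both cases we rewrite the neighbouring records.

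The black box may want to hold $O(1)$ items in registers, where a header does not fit. We leave such items in the array and track them in a table of constant size. Each move of an item then becomes an exchange of two headers. An index update thus takes $O(qL_{j+1})$ time.

If the gap falls below $q$, exchange slots $z$ and $z+1$. If $a<z$, then exchange slots $a$ and $z$ as well. Increase both $a$ and $z$. If the gap exceeds $3b$, perform the inverse shift.

Stores survive these exchanges because their addresses are relative. We correct the affected records by looking up each moved element in the index, in $O(bL_{j+1})$ time in total. The next shift is $\Omega(b/q)$ index updates away. Shifts therefore add $O(qL_{j+1})$ amortized time per index update.

**Add.** Heapsort the $m$ elements. Divide them into $\lfloor m/(4w)\rfloor$ children of nearly equal size, with separators between them. Each child has between $3w$ and $5w$ elements. Swap the separators to the front of the tray in one scan, and sort the remaining elements again. Insert all separators, then attach all children.

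If the store was empty, arrange the tray instead as headers, fillers, children. Build the index in place and record the filler positions. Choose $a$ so that the gap has size in $[b,2b)$, and attach the children.

**Remove.** If the segment is the only one, declare the store empty. Otherwise, one index query with the caller's header finds the first or last header of the segment, and further queries enumerate the others. Detach all its children, then delete all its separators.

In both routines, a segment has attached children only while all its separators are present. While its separators are inserted or deleted one at a time, another complete segment is in the store. Hence the count proving O.1 applies throughout, and the tail always has the cells we need.

**Repair$(S)$.** Let $S$ be the updated segment of level $j$. If $S$ satisfies I.1 and its slot satisfies I.3, do nothing. Otherwise detach $S$ and continue as follows.

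- If $S$ has a legal size, attach it again.
- If $S$ is too large, cut it into two nearly equal children and a separator.
- If $S$ is too small, also detach an adjacent sibling and delete the separator between them. Make the union one child if it has at most $6w$ elements, and otherwise cut it in two.

In the last two cases, insert the new separator, if any, and attach the new children. Their sizes lie in $[2w,6w]$. Repair uses the end of its own store as the tray, so it changes nothing outside that store.

If $n$ leaves the range in I.1, choose $h$ with $2w_h\le n<2w_{h+1}$ and rebuild the array by Add on an empty store.

A routine on level $j+1$ needs only $O(1)$ relative addresses and counters across a recursive call. The whole recursion stack thus has $O(\sum_jL_{j+1})=O(\log n)$ bits.

### 3.1 Keeping the caches valid

For Theorem 2, a routine working on a store of level $j+1$ *announces* an element before moving it. This deletes every tile containing the element from the caches of levels at most $j$, in $O(L_{j+1})$ time. When an update changes the contents of a separator, all elements of that separator are announced. Sorting within the tray and rewriting encoded bits need no announcements.

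The endpoints and the store of a level-$j$ tile are changed only by routines above level $j$. Every tile that is created, changed or relocated therefore contains an element announced by such a routine. In particular, cached descriptions are always valid.

On its own level, a put, take or separator update makes $O(w)$ announcements, and a shift makes $O(b)$. Changing a separator's contents announces $O(\log n)$ consecutive elements. We handle these together, by deleting a range of $O(1+\log n/w_i)$ tiles from each cache $i$, and count one announcement per such tile, on that level only. This takes $O(\log n)$ time in total. A rebuild of the array clears all caches.

## 4 Analysis

**Updates.** Let $t_j$ be the amortized time per element of Add and Remove on level $j$, including announcements. Attaching or detaching a child of $m\ge w-1$ elements makes recursive calls on at most $m+54w\le56m$ elements. The remaining work is $O(mL_{j+1})$, which also covers the child's separator and its share of the sorting. Hence
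$$t_{j+1}\le56\,t_j+O(L_{j+1}).$$
Since $L_{j+1}=128L_j$, we get $t_j=O(L_j)$. A nontrivial Repair on level $j$ therefore costs $O(w_jL_{j+1})$ amortized time.

A segment is cut with size in $[2w,6w]$, so it receives at least $w$ updates before it violates I.1. For I.3, give slot $i$ with $f$ free cells the potential
$$\max(0,\,w/2-f)+[i<z]\cdot\max(0,\,f-20w).$$
An update raises the total potential on each level by at most one. Attach, Detach and shifts do not raise it. A slot violating I.3 has potential at least $w/2$, and Detach reduces it to zero.

So $u$ updates cause $O(u/w_j)$ nontrivial repairs on level $j$. The amortized time per update is $O(\sum_jL_{j+1})=O(\log n)$. A rebuild costs $O(n\log n)$ and is preceded by $\Omega(n)$ updates since the previous one.

**Fixed finger.** Let $j$ be the least level with $w_j>d(f,x)$, or $h$ if there is none. Then $x$ lies in the span of $P_j$ or of one of its neighbours. Otherwise a whole neighbour would lie between $f$ and $x$, contradicting I.1. The search takes $O(L_j)=O(\log(d(f,x)+2))$ time.

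**Moving finger.** Consider the searches between two updates, and put $d_t=d(x_{t-1},x_t)$. A search *misses* on level $j$ if it tests both $P_j$ and $Q_j$ without success. Apart from its final step, a search costs $O(1)$, plus $O(L_{j+1})$ for each level $j$ on which it misses.

The unordered pair $\{P_j,Q_j\}$ changes only at misses on level $j$. Let $t<t'$ be consecutive such misses. The level-$j$ segments used at times $t-1$, $t$ and $t'$ are then distinct. The middle one in key order lies between two of these three keys. Hence $\sum_{r=t}^{t'}d_r\ge w_j$, and so
$$\sum_{r=t}^{t'}\min(1,d_r/w_j)\ge1.$$
Each search belongs to at most two such windows. Level $j$ therefore has at most $1+2\sum_r\min(1,d_r/w_j)$ misses. By (1), the total time is $O(\log n+\sum_r\log(d_r+2))$. We charge the first term to the preceding update. This proves Theorem 1. ∎

**Unified bound.** Let $M_j$ be the number of insertions into cache $j$. The searches cost $O(1)$ each, plus
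$$O\Bigl(\sum_{j\le J}L_{j+1}M_j+M_J\log |P|\Bigr)$$
in any period between rebuilds. Either $L_{J+1}>\log s$, or $J+1=h$ and $L_{J+1}=\Theta(\log|P|)$. It therefore suffices to show
$$\sum_jL_{j+1}M_j=O(\mathrm{UB}+u\log n).\tag{2}$$

Fix $j$ and a *phase* that starts with an empty cache and contains $\kappa w_j$ insertions. Let it contain $u'$ updates and $\mu$ announcements that affect level $j$.

Call an insertion *old* if its tile has been unchanged, and has had no such announcement, since the phase began. Each tile has at most one old insertion. Charge every other insertion to the latest announcement for its tile. An element lies in at most two tiles, so there are at most $2\mu$ such insertions.

To count old insertions, call search $t$ *near* if $U_t\le w_j$, and *far* otherwise. For a near search, take the interval between $x_t$ and a key $x_r$ attaining $U_t$. For a far search, take the point $x_t$. Let $Y$ be the union of these sets.

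Each such $x_r$ either was searched for earlier in the phase, or is one of the last $w_j$ distinct keys searched for before it. So if $g$ searches are far, $Y$ has at most $w_j+g$ components. It contains at most $g+u'+\sum_{\text{near}}U_t$ of the elements present when the phase began.

Every old insertion concerns an original tile meeting $Y$. By T.2, for a constant $C$ independent of $\kappa$,
$$\kappa w_j\le C\Bigl(w_j+u'+\sum_t\min(1,U_t/w_j)\Bigr)+2\mu.$$
Choose $\kappa=2C$. The phase then has $O(u'+\mu+\sum_t\min(1,U_t/w_j))$ insertions.

Multiply by $L_{j+1}$ and sum over phases and levels. By (1), the terms with $U_t$ total $O(\mathrm{UB})$. The terms with $u'$ total $O(u\log n)$. So do those with $\mu$, since the update analysis already allows $\Omega(L_{j+1})$ time per announcement for each level $j$ it affects.

Phases cut short by a rebuild or by the end of the sequence contribute $O(w_J\log n)$ per period between rebuilds. This is paid for by the rebuild that began the period. This proves (2) and Theorem 2. ∎

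## 5 Lower bound

### 5.1 Proof of Theorem 3

We count only comparisons and array accesses. The dictionary may use unlimited temporary memory, may rearrange the array during searches, and may keep copies of elements in its additional words. Apart from such copies, those words have at most $2^K$ states. Note that $K\ge\log n$.

**The sequences.** Put
$$R=\lceil\lambda\rceil,\qquad D=R^2,\qquad M=\Bigl\lfloor\frac n{KD}\Bigr\rfloor\ge2^{\lambda/2}.$$
Divide the smallest $KMD$ elements into $K$ *zones* of consecutive elements, and each zone into $M$ *blocks* of $D$ consecutive elements.

The sequence consists of independent *epochs*. An epoch chooses one block in each zone, uniformly and independently, and then runs $R$ *rounds*. A round visits the chosen blocks from left to right. In each it searches first for the smallest element, and then for a uniformly random element, the *target*. An epoch has $2KR$ searches.

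Informally, the blocks are too large to relocate during an epoch, and too numerous for their addresses to be remembered.

**The unified bound is small.** Each target is within distance $D=K^{O(1)}$ of the preceding search. After the first round, each remaining search repeats one made $2K$ searches earlier. The smaller of the two classical bounds therefore sums to $O(K\log n+KR\log K)$ over an epoch. Since $\log n=\lambda+\log K\le R\log K$, this is $O(KR\log K)$.

**A search tree is fast.** Call the first element of each zone a top node. The rest of each zone is a subtree hanging just after its top node. The elements outside all zones hang below one extra top node.

Keep the current top node at the root, with the earlier ones on a path to its left and the later ones on a path to its right. The current zone then hangs at constant depth. One rotation advances to the next zone, and at most $K$ rotations restart a round.

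Within a zone's subtree, number the elements from 1 and order the tree as a max-heap on the number of trailing binary zeros. Its height is $O(\lambda)$. Each element has $O(\log D)$ ancestors inside its own block, because a block has at most one number with more than $1+\log D$ trailing zeros.

In the first round, rotate the successor and the predecessor of the chosen block to the top of the subtree, if they belong to it. Each block element then has only those two and its earlier in-block ancestors above it in the subtree. Undo these rotations in the last round. An epoch costs $O(K\lambda+KR\log D)=O(KR\log\lambda)$. This proves part 1.

**The dictionary is slow.** Fix the random bits of every operation, and condition on everything before some epoch. The *home* of an element is its cell at the start of the epoch.

At the start of a round, call an element *fresh* if it was not in an additional word when the epoch began, and since then it has not been searched for and its home has not been accessed. The only copy of a fresh element is in its home. A round that searches for it must therefore access that cell, where returning an address counts as an access.

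Put $\tau=\lambda/10$. If the epoch takes time at most $\tau KR$, then for some round $r$ the following event occurs:

> $E_r$: the earlier rounds take total time at most $\tau KR$, and round $r$ takes time at most $\tau K$.

We bound $\Pr[E_r]$ in two steps.

*Most targets are fresh.* Condition on the chosen blocks and on earlier rounds that take time at most $\tau KR$. At most $\tau KR+2KR+s\le KD/4$ elements are not fresh. The $K$ targets of round $r$ are independent, and the expected number that are not fresh is at most $K/4$. By Hoeffding's inequality, the probability that $K/2$ or more are not fresh is at most $e^{-K/8}$.

*A fast round cannot find them.* Say that a set of addresses *hits* a zone if it contains the home of an element of that zone's chosen block.

The addresses accessed in round $r$ are determined by the non-element contents of the additional words at its start and by the outcomes of its comparisons. Hence, if the round takes time at most $\tau K$, they form one of at most $2^K3^{\tau K}$ sets, each of size at most $\tau K$. This family of sets does not depend on the chosen blocks.

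Fix a set in the family, and consider again the random choice of blocks. The set hits different zones independently, with probabilities that sum to at most $\tau K/M$. The probability that it hits at least $K/2$ zones is therefore at most
$$\Bigl(\frac{2e\tau}{M}\Bigr)^{K/2}\le2^{-\lambda K/5}.$$
By a union bound, the probability that some set in the family does so is at most
$$2^K\,3^{\lambda K/10}\,2^{-\lambda K/5}\le2^{-K}$$
for large $\lambda$.

A round with at least $K/2$ fresh targets hits at least $K/2$ zones. Thus $\Pr[E_r]\le e^{-K/8}+2^{-K}$. Since $R\le K+1$ and $K\ge\lambda$ is large, these probabilities sum to at most $1/2$ over all rounds. The expected time of the epoch is at least $\tau KR/2$, which is $\Omega(\lambda)$ per search. ∎

### 5.2 Upper bounds against search trees

Here $P$ is fixed and the array is sorted.

With $O(s)$ words, run a Tango tree [9] on the top $\lfloor\log s\rfloor$ levels of a balanced tree on $P$, and finish each search by binary search. Tango's cost is within a factor $O(\log\log n)$ of Wilber's interleave bound plus the number of searches, up to an additive term depending only on $n$. The interleave bound of the top levels is part of that of the whole tree, which is $O(\mathrm{OPT}+n)$.

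This gives competitive ratio $O(\log(n/s)+\log\log n)$. For $s\le n/\log^2n$, the best possible ratio therefore lies between $\Omega(\lambda/\log\lambda)$ and $O(\lambda)$.

At the other end, a linear number of bits removes the overhead. The following is an application of Frederickson's tree clusters [13]. Related succinct trees are given in [11], and succinct rotation-based trees with updates in [3].

**Lemma 2.** *With $O(n)$ additional bits, one can maintain any search tree on $P$ and a cursor in it. Moving the cursor along an edge, reading its element and rotating at it take $O(1)$ amortized time.*

*Proof.* Let $\beta$ be a small constant times $\log n$. Partition the tree into connected clusters, each with at most $\beta$ nodes and at most two child clusters. Merge a cluster with its parent whenever these limits allow it.

At least half of the clusters have at most one child cluster. Each of these, unless it is the root, has more than $\beta$ nodes together with its parent. So there are $O(n/\beta)$ clusters.

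A cluster uses $O(1)$ words for its shape, its pointers, and the rank interval of its root's subtree. Tables of $o(n)$ bits support navigation, splitting and merging of shapes in constant time. The rank of a node, and hence its address, follows from the shape and the intervals of its cluster and the child clusters.

To rotate, first make the two nodes singleton clusters. If a remaining piece has three child clusters, also split off its lowest branching node. This creates $O(1)$ clusters. The rotation changes only the intervals of the two nodes. Then merge while possible. Each merge creates $O(1)$ pairs to examine and is charged to the cluster it eliminates. ∎

In particular, splay trees run with $O(n)$ additional bits. If they are dynamically optimal, then $\Theta(n)$ bits are necessary and sufficient for a constant competitive ratio.

## 6 Further work

Our results do not decide the dynamic optimality conjecture. They show that matching the best search tree needs a linear number of bits whether or not it holds. Below that threshold, a factor $\log\lambda$ separates our bounds on the competitive ratio.

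Our updates and moving-finger searches are amortized, and we have not made the layout cache-oblivious. Can the worst-case and cache-miss guarantees of [5] be obtained as well? It is also open whether an update at rank distance $d$ from the finger can take $O(\log d)$ time with $O(1)$ additional words.
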